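\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainth}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\newcommand{\oo}{\mathcal O}
\newcommand{\mt}{\widetilde M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Infinite free homotopy classes]{Infinite free homotopy classes of Anosov flows lie in skew submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an Anosov flow in a closed orientable $3$-manifold has an infinite free homotopy class of periodic orbits if and only if it is skew on a submanifold which is bounded by incompressible tori and is not Seifert fibered. This gives a criterion of the kind sought by Barthelm\'e and Fenley. We also determine which orbits have an infinite class, and we show that all the remaining classes have uniformly bounded cardinality.
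\end{abstract}

\maketitle

\section{Introduction}

This article is about freely homotopic periodic orbits of Anosov flows in closed $3$-manifolds, mostly when the manifold has essential tori. We put two periodic orbits in the same \emph{free homotopy class} if they have nonzero powers which are freely homotopic. In particular orientations are ignored. We want to know which flows have an infinite class, where the infinite classes are, and how large the other classes can be.

Each class of a suspension is a single orbit, and each class of a geodesic flow is finite. Recall that a flow is \emph{$\R$-covered} if the leaf space of its stable foliation in the universal cover is a line. Fenley \cite{Fe94} found $\R$-covered flows in hyperbolic manifolds for which every class is infinite, and later flows with both finite and infinite classes \cite{Fe14}.

Barthelm\'e and Fenley \cite{BF} showed that an $\R$-covered flow has an infinite class unless it is a suspension or, up to finite covers, a geodesic flow. For other flows they proved that infinite classes essentially avoid periodic Seifert pieces, and that the classes of totally periodic flows are uniformly bounded. They also constructed non $\R$-covered flows with infinite classes. In their introduction they single out, as apparently difficult, the problem of finding a topological criterion which detects such classes.

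The atoroidal case was settled by Fenley \cite{Fe22}: if the flow is not $\R$-covered, then its classes are uniformly bounded. In the toroidal case Paulet and Zhang \cite{PZ} record two sufficient conditions for an infinite class. One is an atoroidal piece cut from a skew $\R$-covered flow, and the other is a cycle of free Seifert pieces in the sense of \cite{BaFe21}. To our knowledge there was no necessary and sufficient condition, and no general bound for the finite classes. We obtain both.

\begin{define}\label{skew}
Let $A$ be an embedded copy of $\R$ in the space of stable leaves of $\mt$. We call $A$ a \emph{skew line} if, for each $E\in A$, the leaves of $A$ which meet a common unstable leaf with $E$ form a bounded subset of $A$. A \emph{skew submanifold} is a compact connected $3$-dimensional submanifold $N\subset M$, whose boundary is a possibly empty union of incompressible tori, such that $\pi_1(N)$ preserves a skew line.
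\end{define}

\begin{mainth}
Let $\Phi$ be an Anosov flow in a closed orientable $3$-manifold $M$.
\begin{enumerate}
\item[(a)] $\Phi$ has an infinite free homotopy class if and only if $M$ contains a skew submanifold which is not Seifert fibered.
\item[(b)] There is a finite, possibly empty, family of disjoint skew submanifolds $N_1,\dots,N_r$, none of them Seifert fibered, with the following property. A periodic orbit has an infinite class if and only if it is freely homotopic into some $N_j$, and is not freely homotopic into a Seifert piece or a torus of the JSJ decomposition.
\item[(c)] There is $n_0$ such that every finite class has at most $n_0$ orbits.
\end{enumerate}
\end{mainth}

\begin{convention}
Anosov flow means topological Anosov flow, as in \cite[Section 2]{Fe22}. Smooth flows are included, and transitivity is not assumed. The stable and unstable foliations are the two dimensional ones.
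\end{convention}

One consequence is that an atoroidal piece cannot show mixed behavior.

\begin{corollary}\label{piece}
Let $P$ be an atoroidal JSJ piece of $M$ which is not Seifert fibered. Consider the periodic orbits which are freely homotopic into $P$ but not into $\partial P$. Either all of them have infinite classes, or all of them have classes with at most $n_0$ orbits. If one of them has an infinite class, then $P$ is skew.
\end{corollary}

\subsection{Examples}
If $\Phi$ is $\R$-covered and is not a suspension, then the whole leaf space is a skew line \cite{Ba,Fe94}, and $M$ itself is skew. So (a) contains the characterization of \cite{BF}. Geodesic flows show that Seifert manifolds have to be excluded in (a). Their fiberwise covers show that $n_0$ has to depend on the flow.

\subsection{Ideas in the proof of the Main Theorem}
We start from the main idea of \cite{Fe22}. Large classes contain long strings of lozenges, and these converge to bi-infinite objects called walls. Walls which cross are linked at all levels, so they meet the same stable leaves, and one can take their leafwise convex hull.

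In \cite{Fe22} the walls which touch or nearly touch are controlled by the absence of tori. We replace this by a finiteness theorem which holds in every manifold. To each wall we attach two points of the ideal circle of the orbit space, its \emph{poles}, and we prove that nearby walls have the same poles. The set of poles is totally disconnected, so a change of poles has to occur across a gap between walls. Expansivity shows that there are only finitely many kinds of such gaps. This is analogous to the fact that a geodesic lamination has finitely many complementary regions.

Now follow a periodic orbit with a long string once around. At each moment its string is close to a wall, and the poles of that wall never change. So the corresponding deck transformation preserves a skew line, and therefore fixes infinitely many orbits. This leads to (c). The submanifolds $N_j$ are quotients of convex hulls.

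\subsection{Description of the sections}
Section \ref{back} has the background. Section \ref{walls} constructs walls and poles, and Section \ref{near} proves the finiteness theorem. Part (c) is proved in Section \ref{bound}. Parts (a) and (b) are proved in Sections \ref{hull} and \ref{compl}. Section \ref{appl} has applications, and Section \ref{quest} lists what remains open.

\section{Background on Anosov flows}\label{back}

Let $G=\pi_1(M)$, which is torsion free. For a suspension every stable leaf of $\mt$ meets every unstable leaf, so there is no skew line and the Main Theorem is immediate. From now on $\Phi$ is not orbit equivalent to a suspension. A general reference for this section is \cite{BM}.

The orbit space $\oo$ of the lifted flow is a plane \cite{Ba,Fe94}. Let $\Theta:\mt\to\oo$ be the projection. The stable and unstable leaves through $x\in\oo$ are $s(x)$ and $u(x)$. We orient both foliations of $\oo$, and speak of \emph{north} along stable leaves and \emph{east} along unstable leaves. Since $M$ is orientable, an element of $G$ either preserves both directions, in which case we call it \emph{direct}, or reverses both.

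A \emph{box} is a compact product foliated rectangle in $\oo$. We write $x\prec y$ if $x$ and $y$ are the SW and NE vertices of a box. This is an open condition. A stable and an unstable leaf make a \emph{NW fit} if they contain the west and north sides of a properly embedded product rectangle whose NW vertex has been removed. The other three types of \emph{perfect fit} are defined in the same way. A leaf makes at most one perfect fit of each type.

Two points $x,y$ are the corners of a \emph{positive lozenge} if $s(x),u(y)$ make a NW fit and $u(x),s(y)$ make a SE fit. The lozenge is the open set
\begin{equation}\label{loz}
\{z: x\prec z\}=\{z:z\prec y\}.
\end{equation}
\emph{Negative} lozenges are the mirror images, and $G$ preserves signs. A positive \emph{string} is a sequence $(x_i)$ in which $x_i$ and $x_{i+1}$ are the SW and NE corners of a lozenge. It is determined by its index set and any one corner. We write all arguments for positive objects. The negative case follows by reversing one of the two orientations.

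A point or leaf is \emph{periodic} if its stabilizer is non trivial. We use the following results.

\begin{theorem}\label{facts}\
\begin{enumerate}
\item[(i)] Stabilizers of periodic points are infinite cyclic, and their $G$-orbits are closed and discrete. A non trivial element preserving a leaf fixes exactly one point of it. It expands one of the two leaves through that point and contracts the other.
\item[(ii)] \cite{Fe98} Two points fixed by the same non trivial element are joined by a finite chain of lozenges. A leaf making a perfect fit with a periodic leaf is periodic. Up to $G$, only finitely many leaves are non separated from another leaf, and they are periodic.
\item[(iii)] \cite[Theorem 5.2]{Fe16} The Hausdorff distance in $\mt$ between the two corner orbits of a lozenge is uniformly bounded.
\item[(iv)] \cite[Proposition 3.4]{Fe22} Suppose that the SW and NE corners of a sequence of lozenges converge to $x$ and $y$. Then $s(x),u(y)$ make a NW fit or are both periodic. Likewise $u(x),s(y)$ make a SE fit or are both periodic.
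\item[(v)] \cite{Fe12} There is a $G$-equivariant compactification $\oo\cup\partial\oo$ to a closed disk. Each ray in a leaf has an endpoint in $\partial\oo$, and these endpoints are dense. Two rays have the same endpoint if and only if they are joined by a finite sequence of perfect fits.
\end{enumerate}
\end{theorem}

Item (iv) is read off from the list of limits in \cite{Fe22}. When the perfect fit is missing, one of the two leaves belongs to a family of non separated leaves, and the other makes a perfect fit with a member of that family.

By (v), each ideal point is the endpoint of at most countably many rays. It follows that the north, east, south and west endpoints of the leaves meeting a box lie in four disjoint closed arcs, and vary strictly monotonically with the leaf. Two leaves cross if and only if their pairs of endpoints link.

Fix $\epsilon>0$ such that each closed $2\epsilon$-ball of $\mt$ projects into the interior of a box. By expansivity we may also assume that no orbit passes within $\epsilon$ of every point of another orbit. A compact set $Q\subset\oo$ is \emph{small} if $Q\subset\Theta(\overline B(z,\epsilon))$ for some $z\in\Theta^{-1}(Q)$.

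\begin{lemma}\label{zoom}
\emph{(1)} Let $Q_m$ be small sets which are not points. After passing to a subsequence and translating each $Q_m$ by an element of $G$, they lie in the interior of one box and converge to a set which is not a point.

\emph{(2)} Translates of a fixed box cannot converge to a point of $\oo$.
\end{lemma}

\begin{proof}
(1) Move $z$ along its orbit. The condition $Q_m\subset\Theta(\overline B(z,\epsilon))$ is closed, and it fails somewhere. At a frontier point $z_m$ it holds, but it fails for the open ball. Translate the $z_m$ into a compact set and take a subsequence.

(2) Let $x,y,x'$ be the NW, SW and SE vertices. Otherwise there would be points $z_n$ on the orbit $y$ whose distances to the orbits $x$ and $x'$ both tend to zero. As $x\in s(y)$, the $z_n$ escape to the future. As $x'\in u(y)$, they escape to the past. This is impossible.
\end{proof}

\subsection{The tree of a free homotopy class}
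Let $\alpha$ be a periodic orbit and $x\in\oo$ a lift of it. Let $g$ generate the group of direct elements fixing $x$, and let $C(g)$ be its centralizer. Let $T(g)$ be the graph whose vertices are the fixed points of $g$ and whose edges are the lozenges between them. A vertex is \emph{special} if it is a corner of lozenges in two adjacent quadrants. Part (3) below comes from \cite{BF}.

\begin{lemma}\label{tree}
\emph{(1)} $T(g)$ is a tree, and distinct branches at a vertex lie in distinct quadrants. All non trivial powers of $g$ have the same fixed points and the same centralizer. The class of $\alpha$ is the quotient of the vertex set by the normalizer of $\langle g\rangle$.

\emph{(2)} $C(g)$ is non cyclic if and only if $\alpha$ is freely homotopic into a Seifert piece or a JSJ torus. There is a finite set $\Sigma\subset G\setminus\{1\}$ such that in this case, up to conjugation, some $t\in\Sigma$ commutes with a subgroup of index at most two in $C(g)$.

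\emph{(3)} For each $k$, if the class is large enough, then $T(g)$ contains a string of $k$ non special vertices in distinct $G$-orbits. If the class is infinite, it contains a one sided infinite such string.
\end{lemma}

\begin{proof}
(1) A direct element fixing a point preserves each lozenge with that corner, so it fixes the opposite corner. With Theorem \ref{facts}(ii), this shows that $T(g)$ is connected, that powers of $g$ fix no further points, and that $g$ generates the direct stabilizer of every vertex. A leaf through a vertex contains no second fixed point, so it contains no other vertex and crosses no edge. Hence $T(g)$ is a tree with the stated branches. Any element taking a vertex to a vertex conjugates $g$ to $g^{\pm1}$. The remaining assertions follow.

(2) A non cyclic centralizer is conjugate into the group of a Seifert piece or a JSJ torus \cite[Theorem 2.5.1]{AFW}, and $C(g)$ contains the element representing $\alpha$. Conversely, each non trivial element of such a group has a power with non cyclic centralizer. Let $\Sigma$ consist of a regular fiber of each Seifert piece and a non trivial element of each JSJ torus.

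(3) A special vertex is adjacent to the periodic point of a non separated leaf. So the number of $G$-orbits of special vertices is bounded by a constant $c\geq1$ depending only on $\Phi$. The quotient graph is connected, with valence at most four. Removing its special vertices leaves at most $4c$ components, each of valence at most two. A path in one of them lifts to a string.
\end{proof}

The next lemma adapts a construction used for $\R$-covered flows in \cite{Ba,Fe94}. We order any line of stable leaves from west to east.

\begin{lemma}\label{fixed}
Suppose that a direct element $g\neq1$ preserves a skew line $A$ and fixes a point $x\in\oo$. Then the leaves of $A$ fixed by $g$ form a closed discrete set, unbounded in both directions.
\end{lemma}

\begin{proof}
The leaves of $A$ meeting a box form a bounded set. Hence so do those meeting a path from $x$ to a leaf of $A$. Therefore the set of $E\in A$ having $x$ on their east side is nonempty and bounded above. Its supremum is fixed by $g$.

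For $E\in A$, let $E^+>E$ be the supremum of the leaves of $A$ which meet a common unstable leaf with $E$. If $E$ is fixed, so is $E^+$. Thus the closed set of fixed leaves has no maximum, and similarly no minimum. It is discrete because each fixed leaf is attracting or repelling.
\end{proof}

\section{Limits of strings of lozenges}\label{walls}

A \emph{zigzag} is a sequence of leaves, alternately stable and unstable, in which each stable leaf makes a NW fit with the next leaf, and each unstable leaf makes a SE fit with the next leaf. Its leaves are pairwise disjoint, and each leaf lies in a unique maximal zigzag. The \emph{span} of a zigzag consists of its stable leaves and the stable leaves crossing its unstable leaves. It is an interval in the leaf space. A string contains two zigzags, one through $s(x_0)$ and one through $u(x_0)$. There is a converse.

\begin{lemma}\label{zig}
Let $Z,Z'$ be zigzags with no common leaf, and let $I$ be an interval contained in both spans. Then their stable leaves alternate in $I$. The points where these leaves cross the other zigzag are consecutive corners of a string.
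\end{lemma}

\begin{proof}
Consecutive stable leaves of $Z$ are separated by the unstable leaf of $Z$ between them, so no unstable leaf meets both. If both are in $I$, then $Z'$ must therefore have a stable leaf between them. By symmetry the leaves alternate. Consecutive crossing points then satisfy the definition of the corners of a lozenge.
\end{proof}

Given a string, let $a_i,b_i\in\partial\oo$ be the ideal points of the NW fit and of the SE fit of the lozenge from $x_i$ to $x_{i+1}$. The west, north, east and south rays from $x_i$ end at $a_{i-1},a_i,b_i,b_{i-1}$ respectively.

\begin{define}
A \emph{wall} is a sequence $W=(x_i,a_i,b_i)_{i\in\Z}$ in $\oo\times\partial\oo\times\partial\oo$ which is the termwise limit of strings $S_n=(x^n_i,a_i^n,b_i^n)$, whose index sets exhaust $\Z$. We write $S_n\to W$, and call $x_0$ \emph{the corner} of $W$.
\end{define}

This is the trace in the orbit space of a wall in the sense of \cite{Fe22}. Walls have the topology of termwise convergence. The group $G$ acts on them, with the indices reversed when the element is not direct. By Theorem \ref{facts}(iii), longer and longer strings with $x_0^n$ in a compact set subconverge to a wall. Also the walls with corner in a compact set form a compact space.

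Looking at a box around $x_i$, we see that $a_{i-1},a_i,b_i,b_{i-1}$ are distinct and in this cyclic order. Let $J_i$ be the closed arc from $a_i$ to $b_i$ which avoids $a_{i-1}$. Then $J_i\subset\operatorname{int}J_{i-1}$.

\begin{proposition}\label{poles}
Let $S_n\to W$.
\begin{enumerate}
\item The arcs $J_i$ shrink to a point $\omega^+$ as $i\to+\infty$, and their complements shrink to a point $\omega^-$ as $i\to-\infty$. These points, the \emph{poles} of $W$, are not endpoints of leaves. They depend continuously on $W$.
\item The endpoints of $s(x_i)$ and $u(x_i)$ converge to $\omega^\pm$ as $i\to\pm\infty$.
\item The set $A(W)$ of stable leaves separating the poles is a skew line. For each $k$, the interval $[s(x^n_{-k}),s(x^n_k)]$ lies in $A(W)$ for large $n$. Each compact interval of $A(W)$ lies in this interval for some $k$ and all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
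We first observe that
\begin{equation}\label{star}
\text{no leaf has one endpoint in $\operatorname{int}J_i$ and the other outside $J_{i-1}$.}
\end{equation}
Such a leaf would cross both $s(x_i^n)$ and $u(x_i^n)$ for large $n$, hence a leaf of its own foliation. We argue for $\omega^+$ only.

(1) Let $J=\bigcap J_i$. By \eqref{star}, a leaf with one endpoint in $J$ has both endpoints in $J$. Then every leaf crossing it also ends in $J$. So in any box, either all leaves end in $J$ or none does. As $\oo$ is connected and some leaves end outside $J$, no leaf ends in $J$. By density of endpoints, $J$ is a point. Continuity holds because each $J_i$ varies continuously with $W$.

(2) For large $n$ the leaf $s(x_i)$ crosses $u(x_i^n)$, so it has an endpoint in $\operatorname{int}J_{i-2}$. By \eqref{star}, both of its endpoints are in $J_{i-3}$. The same holds for $u(x_i)$.

(3) For large $n$ the leaves $s(x^n_{\pm k})$ separate the poles, hence so do the leaves between them. Conversely, let $E\in A(W)$, and choose $k$ so that the endpoints of $E$ lie in $\operatorname{int}J_{-k}\setminus J_{k-1}$. For large $n$ the leaf $E$ separates $x^n_{-k}$ from $x^n_k$. So it meets the closure of a lozenge of $S_n$ between these corners, and lies in $[s(x^n_{-k}),s(x^n_k)]$. It follows that $A(W)$ is a line with the stated properties.

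An unstable leaf crossing $E$ has an endpoint outside $J_{k-1}$. By \eqref{star} it misses every leaf with both endpoints in $\operatorname{int}J_k$. So $A(W)$ is skew.
\end{proof}

Since endpoints of leaves are dense, \emph{the set of all poles is totally disconnected}.

We now give conditions under which two walls have the same poles. Let $S_n\to W$ and $S_n'\to W'$, and use primes for the data of $W'$. The first condition is the linking property of \cite[Section 7]{Fe22}.

\begin{lemma}\label{link}
If $x_0^n\prec x_0'^{\,n}$ for all large $n$, then $W$ and $W'$ have the same poles. This applies when $x_0\prec x_0'$. In that case the other two vertices of the box spanned by $x_0,x_0'$ are also corners of walls.
\end{lemma}

\begin{proof}
Repeated use of \eqref{loz} gives $x_i^n\prec x_i'^{\,n}\prec x_{i+1}^n$ whenever these points are defined. So the north ray from $x_i'^{\,n}$ ends between $a_i^n$ and $a_{i+1}^n$. In the limit $a_i'$ lies weakly between $a_i$ and $a_{i+1}$, and the poles agree.

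Apply Lemma \ref{zig} to the zigzags through $s(x_0^n)$ and $u(x_0'^{\,n})$. This gives longer and longer strings centered at $s(x_0^n)\cap u(x_0'^{\,n})$, so the NW vertex is a corner. The SE vertex is similar.
\end{proof}

The rest of this section also holds with stable and unstable exchanged.

\begin{lemma}\label{nonper}
If $s(x_0)$ is not periodic, then it lies in a bi-infinite zigzag with span $A(W)$, and it determines the poles of $W$.
\end{lemma}

\begin{proof}
By Theorem \ref{facts}(ii), (iv) and induction, the leaves $\dots,u(x_{-1}),s(x_0),u(x_1),s(x_2),\dots$ are non periodic and form a zigzag. It is determined by $s(x_0)$. Now use Proposition \ref{poles}(2).
\end{proof}

\begin{lemma}\label{side}
Suppose that $s(x_0)=s(x_0')=F$. Suppose that the leaves $s(x_0^n)$ and $s(x_0'^{\,n})$ are all strictly east of $F$, or all strictly west of $F$, or all equal to $F$. Then $W$ and $W'$ have the same poles.
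\end{lemma}

\begin{proof}
In the last case $S_n$ and $S_n'$ follow the same zigzag, and the result is clear. Otherwise let $\xi_0^n,\xi_1^n,\xi_2^n,\dots$ be the points $a_0^n,b_1^n,a_2^n,\dots$. Thus $\xi_i^n$ and $\xi^n_{i+1}$ are the endpoints of a leaf through $x_{i+1}^n$. Define $\eta_i^n$ in the same way for $S_n'$.

We show by induction on $i$ that $\xi_i^n$ and $\eta_i^n$ converge to the same point, from the same side, and differ from it for large $n$. For $i=0$ this is the strict monotonicity of north endpoints in a box containing $x_0$ and $x_0'$.

Assume it for $i$. Remove the common limit, and identify the rest of $\partial\oo$ with $(0,1)$ so that both sequences tend to $0$. The limits $\xi,\eta$ of $\xi_{i+1}^n,\eta_{i+1}^n$ lie in $(0,1)$. For $m$ large and $n\gg m$ we have $\xi_i^n<\eta_i^m$. Leaves of one foliation do not link, so $\eta_{i+1}^m\leq\xi_{i+1}^n$. Hence $\eta_{i+1}^m\leq\xi$, and symmetrically $\xi_{i+1}^m\leq\eta$. So $\xi=\eta$, and both sequences converge from below.

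If $\xi_{i+1}^m=\xi$ for a large $m$, the same comparison gives $\xi_{i+1}^n=\xi$ for all $n\gg m$. Then distinct leaves through a box around $x_{i+1}$ share an endpoint, which is impossible. The same applies to $\eta_{i+1}^m$.

This completes the induction and shows that the poles $\omega^+$ agree. The argument for $\omega^-$ is the same.
\end{proof}

In particular, the walls with a given corner have at most three pairs of poles. A point is \emph{ambiguous} if it is the corner of two walls with different poles.

\begin{proposition}\label{leaf}
Suppose that $W,W'$ have different poles, and that their corners lie on the same leaf $F$. Then $F$ is periodic, and its periodic point $\beta$ lies in the closed segment $[x_0,x_0']$. Moreover $\beta$ is the corner of a wall with the poles of $W$, and of a wall with the poles of $W'$. In particular, ambiguous points are periodic.
\end{proposition}

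\begin{proof}
Assume that $F$ is stable. It is periodic by Lemma \ref{nonper}. Let $g$ be a direct element which fixes $\beta$ and contracts $F$. After taking subsequences, each of $s(x_0^n)$ and $s(x_0'^{\,n})$ has one of the three positions in Lemma \ref{side}. As $g$ preserves these positions, all the walls $g^kW$ have the poles of $W$. Any limit of them as $k\to+\infty$ has corner $\beta$ and the same poles. The same holds for $W'$.

Suppose that $x_0$ and $x_0'$ are in the same component of $F\setminus\{\beta\}$. The two positions are different, so we may assume that $s(x_0'^{\,n})$ is strictly east of $s(x_0^n)$. Choose $k$ so that $g^kx_0'$ is strictly north of $x_0$. Then $x_0^n\prec g^kx_0'^{\,n}$ for large $n$, and Lemma \ref{link} gives a contradiction.
\end{proof}

\section{Nearby walls have the same poles}\label{near}

\begin{lemma}\label{amb}
There are finitely many $G$-orbits of ambiguous points.
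\end{lemma}

\begin{proof}
Let $\beta$ be ambiguous. We first find a corner $y\neq\beta$ on a leaf through $\beta$, with $[\beta,y]$ small. A string is determined by one corner, so some wall with corner $\beta$ is a limit of strings with $x_0^n\neq\beta$. After taking a subsequence, assume for instance that $x_0^n\notin u(\beta)$. Let $g$ be a direct element which fixes $\beta$ and expands $s(\beta)$. Choose $k_n\to\infty$ so that $g^{k_n}u(x_0^n)$ crosses $s(\beta)$ in a fixed compact set close to $\beta$ and not containing it. As $g$ contracts $u(\beta)$, the strings $g^{k_n}S_n$ subconverge to a wall with the required corner.

Suppose that there are ambiguous points $\beta_m$ in distinct $G$-orbits, and let $y_m$ be as above. By Lemma \ref{zoom} we may assume that the segments $[\beta_m,y_m]$ lie in one box, and converge to a segment $[\beta,y]$ with $y\neq\beta$. We treat the case where $y$ is north of $\beta$; the others are symmetric. Distinct periodic points lie on distinct stable leaves. So there are large $l,m$ with $s(\beta_l)$ strictly west of $s(\beta_m)$, and then $\beta_l\prec y_m$. By Lemma \ref{link}, every wall with corner $\beta_l$ has the poles of a fixed wall with corner $y_m$. This contradicts the ambiguity of $\beta_l$.
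\end{proof}

A \emph{gap} is a small box whose NW and SE vertices are corners of two walls with different poles, and which contains no other corner of a wall.

\begin{lemma}\label{gap}
There are finitely many $G$-orbits of gaps.
\end{lemma}

\begin{proof}
Let $Q$ be a gap inside a box $B$, with NW vertex $x$ and SE vertex $x'$. We claim that no corner $y\in B$ is related by $\prec$ to $x$ or to $x'$.

By symmetry, suppose that $x\prec y$. If $y$ is strictly east of $x'$, then also $x'\prec y$, and by Lemma \ref{link} the two walls defining the gap have the same poles. Otherwise $u(x)\cap s(y)$ is a point of $Q$ different from $x$ and $x'$, and it is a corner by the same lemma. Both are impossible, which proves the claim.

Suppose now that $Q_m$ are gaps in distinct $G$-orbits. By Lemma \ref{zoom} we may assume that they lie in one box and converge to a possibly degenerate rectangle, say of positive width. Use product coordinates, with $p$ increasing to the east and $q$ to the north. Let $x_m=(p_m,q_m)$ and $x_m'=(p_m',q_m')$ be the NW and SE vertices of $Q_m$.

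For all large $l,m$ we have $p_l<p_m'$, so the claim gives $q_m'\leq q_l$. Also by the claim, $x_l$ and $x_m$ are not related by $\prec$. After exchanging $l$ and $m$ we may therefore assume that $p_m\leq p_l$ and $q_l\leq q_m$. Then $x_l\in Q_m$ and $x_l\neq x_m'$, which forces $x_l=x_m$. In the same way $x_l'=x_m'$. So $Q_l=Q_m$, a contradiction.
\end{proof}

\begin{theorem}\label{finite}
The walls with corner in a compact subset of $\oo$ have only finitely many pairs of poles. Consequently the poles are locally constant on the space of walls.
\end{theorem}

\begin{proof}
The set of corners is closed, so it is enough to work near a corner $x$. By Lemmas \ref{amb}, \ref{gap} and \ref{zoom}(2), there is a box $B$ with $x$ in its interior which contains no gap, and no ambiguous point except possibly $x$. We also take $B$ so small that all its compact subsets are small. Let $X$ be the finite set of pairs of poles of the walls with corner $x$. We show that every wall with corner in $B$ has its poles in $X$.

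Suppose not. The walls with corner in $B$ form a compact space, which the poles map continuously to a totally disconnected space. So it splits into two nonempty compact sets $\mathcal W_1$ and $\mathcal W_2$, such that no wall of $\mathcal W_1$ has the poles of a wall of $\mathcal W_2$, and all walls with poles in $X$ are in $\mathcal W_2$. Choose $W_1\in\mathcal W_1$ and $W_2\in\mathcal W_2$ whose corners $y_1,y_2$ are at minimal $\ell^1$ distance, in product coordinates of $B$. By Lemma \ref{link}, these corners are not related by $\prec$.

\smallskip\noindent\textbf{Case 1: $y_1$ and $y_2$ lie on a common leaf.}
This includes $y_1=y_2$. By Proposition \ref{leaf}, some ambiguous point of $B$ is the corner of a wall with the poles of $W_1$. That point can only be $x$, contradicting $W_1\in\mathcal W_1$.

\smallskip\noindent\textbf{Case 2: $y_1$ and $y_2$ are the NW and SE vertices of a box, in some order.}
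Any other corner in this box belongs to a wall of $\mathcal W_1$ or $\mathcal W_2$, and would give a closer pair. So the box is a gap, contradicting the choice of $B$.

\smallskip
This proves finiteness. A continuous map which is locally finite valued is locally constant.
\end{proof}

\section{Periodic strings and the bound on finite classes}\label{bound}

\begin{proposition}\label{closing}
Let $S_n\to W$, and let $g_n\neq1$ be direct elements fixing the corners of $S_n$. Then for large $n$ the element $g_n$ fixes the poles of $W$, and so preserves $A(W)$.
\end{proposition}

\begin{proof}
We may assume that $S_n$ is indexed symmetrically around $0$. Choose a compact set $K\subset\mt$ which meets all the orbits $x_0^n$ and satisfies $GK=\mt$.

Fix $n$. On the orbit $x_0^n$ choose points $z_0,\dots,z_r$, with $z_0\in K$, with $z_r=g_nz_0$, and with consecutive points at distance at most one. Choose $h_j\in G$ with $h_j^{-1}z_j\in K$, taking $h_0=1$ and $h_r=g_n$. The elements $h_j^{-1}h_{j+1}$ lie in a finite set independent of $n$.

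The strings $h_j^{-1}S_n$ have the length of $S_n$, and their central corners are in $\Theta(K)$. Fix a metric for termwise convergence, extending finite strings arbitrarily. By compactness there are walls $W_j$ within $\delta_n$ of $h_j^{-1}S_n$, where $\delta_n\to0$. Since $h_r^{-1}S_n=S_n$, we can take $W_0=W_r=W$.

We claim that for large $n$ the walls $h_jW_j$ and $h_{j+1}W_{j+1}$ have the same poles for all $j$. Otherwise choose a bad index $j$ for infinitely many $n$. Along a subsequence, $h=h_j^{-1}h_{j+1}$ is constant and $h_j^{-1}S_n$ converges to a wall. Both $W_j$ and $hW_{j+1}$ converge to that wall. By Theorem \ref{finite} they eventually have the same poles, a contradiction.

Hence $W$ and $g_nW$ have the same poles.
\end{proof}

\begin{theorem}\label{bounded}
The finite free homotopy classes of $\Phi$ have uniformly bounded cardinality.
\end{theorem}

\begin{proof}
Let $\Sigma$ be as in Lemma \ref{tree}, and fix $o\in\oo$. Choose $m$ so that, for each $t\in\Sigma$, the points $o$ and $to$ are joined by a path made of at most $m$ segments of leaves. Let $\ell=2m+2$.

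Suppose that there are finite classes of strictly increasing cardinality. By Lemma \ref{tree}(3), their trees $T(g_n)$ contain longer and longer strings $S_n$ of non special vertices in distinct $G$-orbits. We may assume that these are positive and, after translating, that $S_n\to W$.

For large $n$, the element $g_n$ preserves $A(W)$ by Proposition \ref{closing}, and $s(x^n_{\pm\ell})\in A(W)$. By Lemma \ref{fixed}, the tree $T(g_n)$ has infinitely many vertices east of $s(x_\ell^n)$ and infinitely many west of $s(x^n_{-\ell})$. Since these two corners are not special, the segment $x^n_{-\ell},\dots,x^n_\ell$ extends to a bi-infinite geodesic of $T(g_n)$.

The tree is infinite and the class is finite, so $C(g_n)$ is not cyclic. Conjugate $g_n$ and $S_n$ so that some $t\in\Sigma$ commutes with a subgroup $C'$ of index at most two in $C(g_n)$. Then $t$ commutes with $g_n^2$, so it acts on $T(g_n)$. If a non trivial power of $t$ fixes a vertex, then $t$ determines the class. This happens for only finitely many $n$.

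Fix a larger $n$, and drop it from the notation. Then $t$ translates along an axis in $T(g)$. The group $C'$ preserves this axis and acts on $T(g)$ with finite quotient. So the tree lies within bounded distance of the axis, which is therefore its only bi-infinite geodesic. Hence the axis contains $x_{-\ell},\dots,x_\ell$. These points are in distinct $G$-orbits, so the translation length exceeds $2\ell$.

For $j\geq1$ consider the $(2j-1)(2\ell-1)$ leaves $t^is(x_k)$, where $|i|<j$ and $|k|<\ell$. By Lemma \ref{tree}(1) they are nested, and each separates $t^{-j}x_0$ from $t^jx_0$. No unstable leaf meets both $s(x_{k-1})$ and $s(x_{k+1})$. So a segment of a leaf meets at most four leaves of this family.

On the other hand, $t^{-j}x_0$ and $t^jx_0$ are joined by a path of at most $2jm+c$ segments, with $c$ independent of $j$. Thus $(2j-1)(2\ell-1)\leq4(2jm+c)$. Letting $j\to\infty$ gives $2\ell-1\leq4m$, contrary to the choice of $\ell$.
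\end{proof}

\section{The convex hull of a line}\label{hull}

Call a line $A=A(W)$ \emph{rich} if it is the span of uncountably many bi-infinite zigzags of the sign of $W$. In this section we attach a skew submanifold to each rich line. The hull is modeled on \cite[Section 8]{Fe22}, and the use of triples follows Thurston \cite{Th}.

By \cite[Corollary 5.23]{BFP}, after an orbit equivalence the stable leaves of $\mt$ are hyperbolic planes, with continuously varying invariant metrics, and the orbits are geodesics in them. Let $S^1(E)$ be the ideal circle of a stable leaf $E$, and let $e(E)$ be the common forward endpoint of its orbits. Every other point of $S^1(E)$ is the backward endpoint of a unique orbit.

Along a transversal we identify these circles with unit tangent circles, and so compare them. Then $e(E)$ is continuous. Points of $S^1(E_n)$ converge to the backward endpoint of an orbit $y\subset E$ exactly when they are eventually backward endpoints of orbits $y_n\to y$.

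Let $A$ be rich, let $Z$ be a bi-infinite zigzag with span $A$, and let $E\in A$. If $E$ is a leaf of $Z$, put $Z(E)=e(E)$. Otherwise $E$ crosses a unique unstable leaf $U$ of $Z$, and $Z(E)$ is the backward endpoint of $U\cap E$. Distinct zigzags have no common leaf, so $Z\mapsto Z(E)$ is injective.

Let $\Lambda(A,E)$ be the set of points of $S^1(E)$ all of whose neighborhoods contain $Z(E)$ for uncountably many $Z$. It is nonempty and perfect. Let $V_E\subset E$ be its closed convex hull, and let
\[
V(A)=\bigcup_{E\in A}V_E .
\]

\begin{lemma}\label{cont}
Let $A_n$ be rich lines, and suppose that $E_n\in A_n$ converge to a leaf $E$.
\begin{enumerate}
\item If points of $\Lambda(A_n,E_n)$ converge to a point other than $e(E)$, then $E\in A_n$ for large $n$.
\item If $E_n'\in A_n$ also converge to $E$, then the Hausdorff distance between $\Lambda(A_n,E_n)$ and $\Lambda(A_n,E_n')$ tends to zero.
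\end{enumerate}
In particular $V_E$ varies continuously with $E\in A$. Each $Z(E)$ also varies continuously.
\end{lemma}

\begin{proof}
Let $Z_n$ have span $A_n$, and suppose that $Z_n(E_n)\to\xi\neq e(E)$. Then $\xi$ is the backward endpoint of an orbit $y$. For large $n$ an unstable leaf $U_n$ of $Z_n$ crosses a fixed box around $y$, and $U_n\cap E_n\to y$. So $E\in A_n$, which proves (1).

Moreover $U_n\cap E_n'\to y$, so $Z_n(E_n')\to\xi$. By symmetry, the distance from $Z(E_n)$ to $Z(E_n')$ tends to zero uniformly over all $Z$ with span $A_n$. This proves (2), because an uncountable subset of a closed arc has a condensation point in that arc.
\end{proof}

\begin{lemma}\label{disjoint}
If the interiors of $V(A)$ and $V(A')$ meet, then the two lines have the same sign and $A=A'$.
\end{lemma}

\begin{proof}
In some leaf $E$ there are ideal triangles with vertices in $\Lambda(A,E)$ and in $\Lambda(A',E)$ whose interiors meet. As these sets are perfect, we may take the triangles to be distinct. Then two of their sides cross. After a small perturbation, the crossing geodesics have endpoints $Z_1(E),Z_2(E)$ and $Z_1'(E),Z_2'(E)$, for zigzags with spans $A$ and $A'$ respectively. Moving $E$ slightly, we may assume that it belongs to none of these zigzags.

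By Lemma \ref{zig}, each pair of zigzags forms a bi-infinite string. These are walls with lines $A$ and $A'$. The leaf $E$ crosses lozenges $L$ and $L'$ of these strings, whose unstable sides are interleaved along $E$. By symmetry we may assume that $L$ is positive, and that the leaves containing these sides occur from south to north in the order $U_1,U_1',U_2,U_2'$.

The leaf $U_2$ crosses $L'$, so it meets the leaf $F'$ containing the west side of $L'$. Now $U_2$ makes the NW fit of $L$, so every leaf west of $E$ which meets $U_2$ crosses $L$. Thus $F'$ crosses $L$. So does $U_1'$, and hence $F'$ and $U_1'$ meet at a point of $L$. Therefore $L'$ is positive and its SW corner is in $L$. By Lemma \ref{link} the two walls have the same poles.
\end{proof}

\begin{proposition}\label{sub}
Let $A$ be a rich line whose stabilizer $H$ is not cyclic. Then $V(A)/H$ is a compact manifold whose interior embeds in $M$. Removing an open collar gives a skew submanifold $N(A)$ with fundamental group $H$. Rich lines in different $G$-orbits give disjoint submanifolds.
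\end{proposition}

\begin{proof}
Let $V=V(A)$. A \emph{center} is the center of an ideal triangle with vertices in some $\Lambda(A,E)$.

\smallskip\noindent\textbf{Claim 1: the set of centers is compact modulo $H$.}
Let $c_n$ be centers. Along a subsequence, choose $h_n\in G$ so that $h_nc_n$ converges to a point $c$, and so that the translated triangles converge to an ideal triangle in the leaf $E$ through $c$. By Lemma \ref{cont}, for large $n$ we have $E\in h_nA$, and $h_nV\cap E$ contains triangles converging to this one. So $c$ is in the interior of $h_nV$. By Lemma \ref{disjoint}, $h_m^{-1}h_n\in H$ for large $m,n$. For fixed $m$ the centers $h_m^{-1}h_nc_n$ converge in $V$, and by Lemma \ref{cont} the limit is a center.

\smallskip\noindent\textbf{Claim 2: every point of $V$ is within bounded leafwise distance of a center.}
Otherwise take $z_n\in V_{E_n}$ whose distance to a nearest center $c_n\in E_n$ tends to infinity. By Claim 1 we may assume that $c_n\to c\in V_E$, and that the segments $[c_n,z_n]$ converge to a ray in $V_E$. Its endpoint $\xi$ lies in $\Lambda(A,E)$ and is not isolated there. Triangles with one fixed vertex, one vertex at $\xi$, and one vertex near $\xi$ give centers arbitrarily far along the ray and at bounded distance from it. Take such a center $c'$ far along the ray. By Lemma \ref{cont} there are centers $c_n'\in E_n$ converging to $c'$. For large $n$ they are closer to $z_n$ than $c_n$ is, a contradiction.

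\smallskip
The two claims show that $V/H$ is compact. The sets $V_E$ are closed, convex, have nonempty interior, and vary continuously along a line. Using radial coordinates from a continuously varying interior point, we see that $V$ is a $3$-manifold with boundary, that its interior is homeomorphic to $\R^3$, and that the curves $\partial V_E$ foliate $\partial V$.

So $V/H$ is irreducible with fundamental group $H$. Its boundary components are closed orientable foliated surfaces, hence tori. If one of them were compressible, then $V/H$ would be a solid torus and $H$ would be cyclic. The assertions about embedding and disjointness follow from Lemma \ref{disjoint}. Finally, $A$ is skew by Proposition \ref{poles}.
\end{proof}

\section{Completion of the proof of the Main Theorem}\label{compl}

We use the following fact. Let $N$ be a skew submanifold, and suppose that $w\in\pi_1(N)$ has cyclic centralizer in $\pi_1(N)$. Then $w$ has the same centralizer in $G$. Indeed, in the Bass--Serre tree dual to $\partial N$, the element $w$ fixes the vertex of $\pi_1(N)$ and no edge at that vertex. So this is its only fixed point, and its centralizer fixes it too.

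\begin{proposition}\label{necessary}
Suppose that $\alpha$ has an infinite class. Then there is a rich line $A$, with non cyclic stabilizer, such that $\alpha$ is freely homotopic into $N(A)$. Moreover $N(A)$ is not Seifert fibered, and $\alpha$ is not freely homotopic into a Seifert piece or a JSJ torus.
\end{proposition}

\begin{proof}
By Lemma \ref{tree}(3), the tree $T(g)$ of $\alpha$ contains a one sided infinite string of non special vertices in distinct $G$-orbits. We may assume it is positive. Translate its first $2i+1$ corners so that the middle one lies in a fixed compact set. Call the resulting string $S_i$, its middle corner $y_i$, and the corresponding conjugate of $g$ by the name $g_i$.

Along a subsequence, $S_i$ converges to a wall $W$ with corner $y$. Let $A=A(W)$, let $H$ be its stabilizer, and let $B$ be a box with $y$ in its interior. After discarding finitely many terms, $y_i\in\operatorname{int}B$, and $g_i\in H$ by Proposition \ref{closing}. The stable leaves meeting $B$ cross $u(y_i)$, so they lie in $A$ by Proposition \ref{poles}(3).

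The leaves $s(y_i)$ are distinct. For $j\neq i$, either the positive or the negative iterates of $s(y_j)$ under $g_i$ converge to $s(y_i)$. In particular $g_i$ and $g_j$ have no common power, and $H$ is not cyclic.

\smallskip\noindent\textbf{Claim 1: $A$ is rich.}
Let $Y\subset A$ be the set of limits of stable leaves of zigzags $Z_n$ whose spans eventually contain each compact interval of $A$. This set is closed and $H$-invariant, and it contains $s(y)$. Iterating $g_i$ on $s(y)$ shows that it contains each $s(y_i)$.

By the previous paragraph, the closure of the union of the $H$-orbits of the $s(y_i)$ is a perfect subset of $Y$. So uncountably many leaves of $Y$ meet the interior of $B$, and all but countably many of them are non periodic.

Let $E$ be such a non periodic leaf, and let $E_n\to E$ be stable leaves of zigzags $Z_n$ as above. Let $Z_n'$ be the zigzag of $S_n$ through $u(y_n)$. Since $E_n$ crosses $u(y_n)$, these two zigzags have no common leaf. By Lemma \ref{zig} they form longer and longer strings centered at $E_n\cap u(y_n)$. A limit wall has its corner on $E$. It has the poles of $W$, because the approximating strings share the zigzags $Z_n'$.

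By Lemma \ref{nonper}, $E$ lies in a bi-infinite zigzag with span $A$. A zigzag has countably many leaves, so the claim follows.

\smallskip\noindent\textbf{Claim 2: the centralizer of $g_i$ in $H$ is cyclic.}
By Lemma \ref{fixed}, the leaves of $A$ fixed by $g_i$ form an ordered set isomorphic to $\Z$. On one side of $s(y_i)$, the only vertices of $T(g_i)$ are the remaining corners of the translated infinite string, because those corners are not special. So these fixed leaves fall into infinitely many $G$-orbits.

The centralizer of $g_i$ in $H$, modulo $\langle g_i\rangle$, acts on this copy of $\Z$ by isometries with finite stabilizers. If it were infinite, there would be finitely many orbits. So it is finite, and the claim follows since $G$ is torsion free.

\smallskip
By Proposition \ref{sub} and the fact at the start of this section, $C(g_i)$ is cyclic and contained in $H=\pi_1(N(A))$. It contains an element representing $\alpha$, so $\alpha$ is freely homotopic into $N(A)$. By Lemma \ref{tree}(2), $\alpha$ is not freely homotopic into a Seifert piece or a JSJ torus. If $N(A)$ were Seifert fibered, some power of $g_i$ would have non cyclic centralizer, contradicting Lemma \ref{tree}(1).
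\end{proof}

\begin{proposition}\label{sufficient}
Let $N$ be a skew submanifold.
\begin{enumerate}
\item If a periodic orbit is freely homotopic into $N$, and not into a Seifert piece or a JSJ torus, then its class is infinite.
\item If $N$ is not Seifert fibered, then there is such an orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H=\pi_1(N)$ preserve the skew line $A$.

(1) The tree $T(g)$ of the orbit is infinite by Lemma \ref{fixed}. By Lemma \ref{tree}(2), $\langle g\rangle$ has finite index in its normalizer. So the class is infinite.

(2) It is enough to find a direct element of $H$ which fixes a leaf and has cyclic centralizer in $H$. The direct elements of $H$ do not act freely on $A$. Otherwise $H$ would be virtually abelian by H\"older's theorem, and $N$ would be Seifert fibered. So let $g\neq1$ be a direct element of $H$ fixing a leaf of $A$. We may assume that its centralizer is not cyclic.

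We first find a conjugate $g'$ of $g$ in $H$, with no power in common with $g$, such that $g^{\pm n}g'^{\,\pm n}$ has cyclic centralizer for large $n$ and all choices of signs.

If $N$ is hyperbolic, then $g$ is parabolic. Take $g'$ with a different fixed point at infinity. The products are then loxodromic for large $n$.

Otherwise $N$ has a non trivial JSJ decomposition. It is not a Sol manifold, since those carry only suspensions \cite{BaFe13}. So $H$ acts acylindrically on the JSJ tree: there is a bound on the diameter of the fixed set of a non trivial element \cite{WZ,MO}. Elements acting hyperbolically on this tree have cyclic centralizer, so $g$ fixes a vertex. Take $g'$ fixing a vertex very far away. Non trivial powers of $g$ and $g'$ then have disjoint fixed sets, and the products act hyperbolically.

In both cases the leaves of $A$ fixed by $g$ and by $g'$ form two disjoint closed discrete sets. Choose leaves $E$ and $E'$, fixed by $g$ and $g'$ respectively, which are consecutive in their union. Replace $g$ and $g'$ by their inverses if necessary, so that $E$ and $E'$ are attracting. Each then lies in the basin of the other. For large $n$, the element $g^ng'^{\,n}$ maps a small closed interval around $E$ into itself, so it fixes a leaf.
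\end{proof}

We can now finish. Part (c) is Theorem \ref{bounded}. Part (a) follows from Propositions \ref{necessary} and \ref{sufficient}.

By Theorem \ref{finite}, applied to both signs, the lines $A(W)$ fall into finitely many $G$-orbits. Choose one line from each orbit which occurs in Proposition \ref{necessary}, and let $N_1,\dots,N_r$ be the corresponding submanifolds. They are disjoint by Proposition \ref{sub}. Propositions \ref{necessary} and \ref{sufficient}(1) give (b). This finishes the proof of the Main Theorem. \qed

\section{Applications}\label{appl}

\begin{proof}[Proof of Corollary \ref{piece}]
The tori $\partial N_j$ can be isotoped off $P$, so $P$ lies inside or outside each $N_j$. A loop in $P$ which is not homotopic into $\partial P$ cannot be homotoped out of $P$. Hence it is homotopic into $N_j$ exactly when $P\subset N_j$, and it is never homotopic into a Seifert piece or a JSJ torus. Now apply (b) and (c). If $P\subset N_j$, then $\pi_1(P)$ preserves the line of $N_j$, so $P$ is skew.
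\end{proof}

\begin{remark}
Part (c) also holds when $M$ is not orientable. Each class is the image of a class of the orientation double cover, under a map which is at most two to one.
\end{remark}

\begin{remark}
Suppose that $M$ is hyperbolic and the classes of $\Phi$ are unbounded. By (c) some class is infinite. Its hull has no boundary, so it is all of $\mt$, and $\Phi$ is $\R$-covered. This recovers the atoroidal theorem of \cite{Fe22}. From that article we have cited only the description of limits of lozenges.
\end{remark}

\section{Future questions}\label{quest}

A) We have not treated pseudo-Anosov flows with singular orbits. Section \ref{hull} uses the hyperbolic metrics on stable leaves, and would have to be replaced.

\smallskip
B) Barthelm\'e and Paulet \cite{BP} call a piece skew when it is orbit equivalent to a piece cut from a skew $\R$-covered flow. Definition \ref{skew} only concerns the action on the leaf space. We do not know whether each $N_j$, with its boundary in a suitable position, is skew in their sense.

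\smallskip
C) The constant $n_0$ comes from compactness arguments. Can it be computed from a Markov partition?

\end{document}
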